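# A short proof of the Ullmo–Yafaev theorems on Galois orbits of special subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under GRH, Ullmo and Yafaev bounded from below the degree of the Galois orbit of a special subvariety. They deduced that a sequence of special subvarieties either has unbounded Galois degree or has an equidistributed subsequence. We give short proofs of both results in stronger form, without ergodic theory or group schemes over rings of integers. We also prove the case of the André–Oort conjecture that their paper announces, without o-minimality or height bounds.

## 1. Results

Let $(G,X)$ be a Shimura datum with $G$ adjoint, and let $K=\prod K_p\subset G(\mathbb A_f)$ be a neat compact open subgroup. Put $\Gamma=G(\mathbb Q)^+\cap K$ and let $\pi:X^+\to S=\Gamma\backslash X^+$ be the projection. Write $\mathrm{Gal}_F$ for $\mathrm{Gal}(\overline{\mathbb Q}/F)$.

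By a *subdatum* $(H,X_H)$ we always mean one in which $H$ is the generic Mumford–Tate group of $X_H$. We attach to it:

- $K_H=K\cap H(\mathbb A_f)$, the variety $\mathrm{Sh}_H=\mathrm{Sh}_{K_H}(H,X_H)$, and the finite morphism $f:\mathrm{Sh}_H\to\mathrm{Sh}_G$;
- the connected centre $T$ of $H$, its splitting field $L$, and $D=|\mathrm{disc}\,L|$;
- the maximal compact subgroup $U=\prod U_p$ of $T(\mathbb A_f)$, the group $K_T=K\cap U$, and the indices $i_p=[U_p:K_p\cap U_p]$.

The group $U/K_T$ acts on $\mathrm{Sh}_H$. Degrees on each Shimura variety are taken with respect to its own Baily–Borel bundle.

We use GRH only through the following consequence [LO, Thm. 1.1].

> **(P)** For each $d$ there is a $C$ with this property. If $L$ is a Galois CM field of degree at most $d$ and $y\ge(2+\log|\mathrm{disc}\,L|)^C$, then at least $\sqrt y$ primes $p\le y$ split completely in $L$.

We apply (P) only to the splitting fields of the tori under consideration. For a finite set of fields it holds unconditionally, by Chebotarev's theorem.

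**Theorem 1 (lower bound).** *Assume (P) and fix $R$. There are an integer $A\ge1$ and constants $B,c,\delta\in(0,1]$, depending only on $\dim G$ and $R$, with the following property. Let $(H,X_H)$ be a subdatum with $T\ne1$. Let $F\supset E(H,X_H)$ have degree at most $R$ over $\mathbb Q$, and let $\Theta$ be the group of $A$-th powers in $U/K_T$.*

*(a) Every geometric component $V$ of $\mathrm{Sh}_H$ satisfies $\Theta V\subset\mathrm{Gal}_FV$.*

*(b) Every irreducible $\overline{\mathbb Q}$-subvariety $Y\subset\mathrm{Sh}_H$ with $\Theta Y\subset\mathrm{Gal}_FY$ satisfies*
$$\deg(\mathrm{Gal}_FY)\ \ge\ c\,D^{\delta}\prod_p\max(1,Bi_p).$$

This is [UY, Thm. 2.19], with $D^\delta$ in place of $(\log D)^N$.

**Theorem 2 (finiteness of tori).** *Fix $B\in(0,1]$, a number $M$, and a connected reductive $\mathbb Q$-subgroup $G'\subset G$. The tori $T\subset G'$ that come from subdata and satisfy $D\le M$ and $\prod_{p:\,i_p>1}Bi_p\le M$ lie in finitely many $(\Gamma\cap G')$-conjugacy classes.*

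Conjugating a subdatum by $\Gamma$ does not change $f(\mathrm{Sh}_H)$, so the case $G'=G$ gives [UY, Thm. 3.10].

**Theorem 3 (the alternative).** *Assume (P). Fix $M$ and a number field $E\supset E(G,X)$. Only finitely many special subvarieties $Z\subset S$ satisfy $\deg(\mathrm{Gal}_EZ)\le M$.*

The Ullmo–Yafaev alternative says that, along a subsequence, either $\deg(\mathrm{Gal}_EZ_k)\to\infty$ or the measures $\mu_{Z_k}$ converge to $\mu_Z$ for a special $Z$ containing the $Z_k$. Theorem 3 is stronger: if the degrees do not tend to infinity, some subsequence is constant.

These are the main results of [UY]. That paper also announces the following as its Theorem 1.2, leaving the proof to Klingler and Yafaev [KY].

**Theorem 4.** *Let $\Sigma$ be a set of special points of any Shimura variety. Assume either (P), or that one number field splits the Mumford–Tate tori of all points of $\Sigma$. Then every component of the Zariski closure of $\Sigma$ is special.*

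The second hypothesis holds when the tori lie in one $\mathrm{GL}_n(\mathbb Q)$-conjugacy class, which is the form used in [UY].

### Previous proofs

The proof in [UY] relies on:

- estimates of Yafaev [Ya] and Edixhoven–Yafaev [EY], and a degree comparison from [KY];
- SGA 3, a finiteness theorem of Gille and Moret-Bailly, and a lemma of Clozel;
- the Clozel–Ullmo theorem [CU], and hence Ratner's theory.

Later work improved parts of this. Tsimerman [Ts] and Ullmo–Yafaev [UY2] obtained a power of $D$ for special points under GRH. Daw [Da] and Daw–Javanpeykar–Kühne [DJK] replaced ergodic theory by Prasad's volume formula. Urbanik [Ur] proved that subvarieties of bounded degree have finitely many algebraic monodromy groups up to conjugacy. Richard–Yafaev [RY] compared adelic indices with denominators.

André–Oort is now known unconditionally [PST]. That proof uses o-minimal point counting, Ax–Lindemann, the averaged Colmez formula and $p$-adic Hodge theory. See [Da2] for a survey.

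### What is new

The contribution lies in the proofs.

1. One homomorphism $\tau:H\to T$ gives all the uniform bounds for the reciprocity map.
2. Two rational points of $T$ reduce Theorem 2 to the classical finiteness theorem of Borel and Harish-Chandra.
3. Applying Theorem 2 inside a centraliser gives Theorem 3. The intermediate variant of the Clozel–Ullmo theorem, [UY, Thm. 3.8], is therefore neither used nor reproved.
4. A volume count bounds the number of primes at which a subvariety lies in its Hecke translate. This replaces the Iwahori-level arguments of [KY].

Sections 3–6 prove Theorems 1–3. Section 7 is needed only for Theorem 4. No result of [UY] or [KY] is used.

## 2. Standard facts

Put $n=\dim G$, $m=(2^n)!$ and $\kappa=3^{n^2}$. Embed $G$ in $\mathrm{SL}(\mathfrak g)$, where $\mathfrak g=\mathrm{Lie}\,G$. Fix a $K$-stable lattice $\Lambda\subset\mathfrak g$. For almost all $p$, the group $K_p$ is the stabiliser of $\Lambda_p$ in $G(\mathbb Q_p)$.

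The Hodge cocharacter $\mu_x$ of $x\in X$ has weights $-1,0,1$ on $\mathfrak g$. The group $Z_G(H)(\mathbb R)$ fixes a point of $X$, so it is compact, and so is $T(\mathbb R)$.

By the *weights* of a subtorus of $G$ we mean its weights on $\mathfrak g$. They generate its character group, so its splitting field has degree at most $n!$. Hence $L$ and $E(H,X_H)$ have degree at most $n!$. If $T\ne1$, then $L$ is CM, because complex conjugation acts by $-1$ on characters.

**(F1) Canonical models** [De, §§2.1, 2.2, 2.6]. Morphisms of Shimura varieties and Hecke correspondences are defined over the reflex fields. For a torus datum with cocharacter $\nu$ defined over a CM field $L$, the group $\mathrm{Gal}_L$ acts as the group of translations by $N_{L/\mathbb Q}\,\nu(\mathbb A_{L,f}^\times)$.

The set of components of $\mathrm{Sh}_H$ is $\Pi=H(\mathbb Q)_+\backslash H(\mathbb A_f)/K_H$. It is an abelian quotient group of $H(\mathbb A_f)$, and Galois acts on it by translations. If $\rho:\tilde H\to H^{\rm der}$ is the simply connected cover, then $\rho(\tilde H(\mathbb A_f))$ is trivial in $\Pi$.

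**(F2) Degrees are volumes** [Mu, §§1, 3]. At neat level the canonical bundle extends to an ample line bundle on the Baily–Borel compactification. For irreducible $Y$, the degree is a positive integer and equals $\int_Y\omega_H^{\dim Y}$. Here $\omega_H$ is the invariant Chern form of the canonical bundle of $X_H$. It is the Kähler form of a universal multiple of the Killing metric.

**(F3) Monodromy** [An, §§5–6; Mo, §3]. Each irreducible analytic component of the preimage of an irreducible subvariety of $S$ is Hodge generic in some $X_H^+$. The special subvarieties are those for which it equals $X_H^+$.

Let $Y$ be irreducible and Hodge generic in the component $(\Gamma\cap H(\mathbb Q)_+)\backslash X_H^+$ of $\mathrm{Sh}_H$. Let $\tilde Y$ be an irreducible analytic component of its preimage. The stabiliser $\Gamma_Y$ of $\tilde Y$ is the image of $\pi_1(Y^{\rm sm})$. The identity component $N$ of the Zariski closure of $\Gamma_Y$ is normal in $H^{\rm der}$, and $\tilde Y$ lies in one $N(\mathbb R)^+$-orbit. If $Y$ contains a special point, then $N=H^{\rm der}$.

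**(F4) Borel–Harish-Chandra** [BH, Thm. 6.9]. In a $\mathbb Q$-representation of a reductive $\mathbb Q$-group, the points of a lattice that lie on a closed orbit form finitely many orbits under any arithmetic subgroup preserving the lattice.

Finally, a principal congruence subgroup of level $3$ is neat, and neatness passes to homomorphic images.

## 3. The central torus

Assume $T\neq1$. The letter $\sigma$ ranges over $\mathrm{Gal}(L/\mathbb Q)$ in this section.

**Lemma 5.** *There is a $\mathbb Q$-homomorphism $\tau:H\to T$ with the following properties, where $\nu=\tau\circ\mu_x$ for $x\in X_H$, and $r(s)=N_{L/\mathbb Q}\,\nu(s)$.*

1. *$\tau(t)=t^m$ for $t\in T$, and $[\tau(h)]=[h]^m$ in $\Pi$ for $h\in H(\mathbb A_f)$.*
2. *The conjugates $\sigma\nu$ span $X_*(T)\otimes\mathbb Q$, and $|\langle\chi,\sigma\nu\rangle|\le m$ for every weight $\chi$.*
3. *For some integer $b=b(n)\ge 1$, every $b$-th power in $T(\mathbb A_f)$ lies in $r(\mathbb A_{L,f}^\times)$.*

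*Proof.* (1) The kernel of the isogeny $T\times\tilde H\to H$ embeds in the centre of $\tilde H$, which has order at most $2^n$. So $t\rho(y)\mapsto t^m$ defines a homomorphism $\tau$. Likewise $t\rho(y)\mapsto y^m$ defines a morphism of $\mathbb Q$-varieties $\psi:H\to\tilde H$. We have $h^m=\tau(h)\rho(\psi(h))$, and (F1) applies.

(2) The $\sigma\nu$ generate a $\mathbb Q$-subtorus $T'$. Every $x\in X_H$ factors through $\tau^{-1}(T')$. Hence $\tau^{-1}(T')=H$ and $T'=T$.

The group $H$ preserves each weight space $\mathfrak g_\chi$, and $\det(h|\mathfrak g_\chi)^m=\chi(\tau(h))^{\dim\mathfrak g_\chi}$. So $\langle\chi,\nu\rangle$ is $m$ times the average weight of $\mu_x$ on $\mathfrak g_\chi$. Since Galois permutes the weights, the bound follows.

(3) The weights embed $X_*(T)$ in $\mathbb Z^n$. By (2), there are finitely many possibilities for the sublattice spanned by the $\sigma\nu$, and $X_*(T)$ lies in its saturation. So this sublattice contains $b_0X_*(T)$ for some $b_0=b_0(n)$.

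For $t\in T(\mathbb A_f)$ we can therefore write $t^{b_0}=\prod_\sigma(\sigma\nu)(s_\sigma)$ with $s_\sigma\in\mathbb A_{L,f}^\times$. Taking norms gives $t^{b_0[L:\mathbb Q]}=r(\prod_\sigma\sigma^{-1}s_\sigma)$. ∎

For every character $\chi$ of $T$,
$$\chi(r(s))=\prod_\sigma\sigma(s)^{\langle\chi,\sigma\nu\rangle}.\tag{1}$$

Call $p$ *split* if it splits completely in $L$. For each split $p$ choose a place $L\subset\mathbb Q_p$ and put $a_p=\nu(p)\in T(\mathbb Q_p)$. This is the image under $r$ of the idele equal to $p$ at that place and to $1$ elsewhere.

Call $t\in T(\mathbb Q)$ *generic* if $\chi(t)\ne1$ for all characters $\chi\neq1$. A generic element separates characters and generates a Zariski dense subgroup of $T$.

If $t$ lies in $a_p^kU_p$ at some split $p$, with $k\ne0$, then $t$ is generic. Indeed, by (1) the valuations of $\chi(t)$ above $p$ are the numbers $k\langle\chi,\sigma\nu\rangle$, and these all vanish only when $\chi=1$.

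The next argument is the small split primes method of [AD], [Ya] and [EV].

**Lemma 6.** *Assume (P). The image of $r(\mathbb A_{L,f}^\times)$ in $\mathrm{Cl}=T(\mathbb Q)\backslash T(\mathbb A_f)/U$ has $\gg_n D^\delta$ elements, where $\delta=\delta(n)>0$.*

*Proof.* Suppose $p\ne q$ are split and $a_p/a_q\in tU$ with $t\in T(\mathbb Q)$. Then $t$ is generic. For each weight $\chi$ put $\alpha_\chi=(pq)^m\chi(t)\in L$. By (1) and Lemma 5(2), this is an algebraic integer. All its conjugates have absolute value $(pq)^m$, since $T(\mathbb R)$ is compact.

If $\sigma$ fixes every $\alpha_\chi$, then $(\sigma\chi)(t)=\chi(t)$ for every weight. So $\sigma$ fixes every weight, and $\sigma=1$. Thus the $\alpha_\chi$ generate $L$.

Their monomials of degree less than $[L:\mathbb Q]$ therefore include a $\mathbb Q$-basis of $L$. Its discriminant is a nonzero multiple of $D$, so $D\le\max(p,q)^C$ with $C=C(n)$.

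Hence the $a_p$ with $p<D^{1/C}$ have distinct classes in $\mathrm{Cl}$. For large $D$, (P) gives at least $D^{1/(4C)}$ of them. For bounded $D$ there is nothing to prove. ∎

## 4. Proof of Theorem 1

As in [UY], we treat the class group and the group $U/K_T$ separately. Put $A=b\cdot R!$.

**(a)** Let $j:T(\mathbb A_f)\to\Pi$ be the natural homomorphism, and put $U'=U\cap\ker j$. By Lemma 5(1), $\tau(K_H)\subset U'$. So $\tau$ induces a $\mathrm{Gal}_F$-equivariant homomorphism
$$\Pi\to\mathrm{Sh}_{U'}(T,\tau\circ x)=T(\mathbb Q)\backslash T(\mathbb A_f)/U'.$$
Its composite with $j$ is the $m$-th power map of $\Pi$.

Let $u\in U$. By Lemma 5(3) and (F1), translation by $u^b$ on the target comes from $\mathrm{Gal}_L$. Since $[FL:L]\le R$, translation by $u^A$ comes from some $\sigma\in\mathrm{Gal}_{FL}$. If $\sigma$ acts on $\Pi$ as translation by $[h]$, then $j(u^A)=[h]^m$. Hence $u^AV=\sigma^mV$.

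**(b)** We first show that every irreducible $Y\subset\mathrm{Sh}_H$ satisfies
$$\deg(\Theta Y)\ge|\Theta|/\kappa.\tag{2}$$

The compact group $J=UK_H$ preserves a lattice in $\mathfrak g\otimes\mathbb Q_3$. The kernel $J'$ of its action modulo $3$ is neat and has index at most $\kappa$. Put $K'=J'\cap K_H$. Since $J'$ and $K_H$ are neat and point stabilisers in $H(\mathbb R)$ are compact, the maps from level $K'$ to levels $J'$ and $K_H$ are coverings of degrees $[J':K']$ and $[K_H:K']$.

The preimage of $UY$ at level $K'$ is $J$-stable, so it is the full preimage of a subvariety at level $J'$. That subvariety has degree at least $1$. Therefore
$$\deg(UY)\ge\frac{[J':K']}{[K_H:K']}=\frac{[J:K_H]}{[J:J']}\ge\frac{|U/K_T|}{\kappa}.$$
Now $UY$ is covered by $|U/K_T|/|\Theta|$ translates of $\Theta Y$, all of the same degree. This gives (2).

Next we estimate $|\Theta|$. The weights embed $U_p$ in $(\mathcal O_{L_v}^\times)^n$ for a place $v\mid p$. The group $\mathcal O_{L_v}^\times$ is a cyclic group times $\mathbb Z_p^{[L_v:\mathbb Q_p]}$. So every finite quotient of $U_p$ is generated by $k=n(n!+1)$ elements. With $B=A^{-k}$ we obtain
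$$|\Theta|\ge\prod_p\max(1,Bi_p).$$

Finally, $\tau$ induces a $\mathrm{Gal}_F$-equivariant map $\mathrm{Sh}_H\to\mathrm{Cl}$ that is constant on $UY$. By Lemma 6 and (F1), the conjugates $\sigma Y$ meet $\gg_n D^\delta/R$ of its fibres. The fibre containing $\sigma Y$ also contains $\Theta\sigma Y=\sigma(\Theta Y)$, which lies in $\mathrm{Gal}_FY$ by hypothesis. Summing (2) over these fibres proves (b). ∎

## 5. Proof of Theorem 2

We may assume $T\ne1$. By Hermite's theorem we may fix $L$. By Lemma 5(2) we may also fix the vectors $(\langle\chi,\sigma\nu\rangle)_\sigma$, with multiplicities, as $\chi$ runs over the weights.

Choose split primes $\ell_1\ne\ell_2$. For $j=1,2$, let $\alpha_j\in\mathcal O_L$ generate a positive power of the chosen prime above $\ell_j$. These choices do not depend on $T$. Put $t_j=r(\alpha_j)\in T(\mathbb Q)$. For every $e\ge1$ the following hold.

- The element $t_j^e$ is generic and lies in $U_p$ for all $p\ne\ell_j$.
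- By (1), its eigenvalues on $\mathfrak g$ do not depend on $T$.
- Since $t_j^e$ separates the weights, $\mathbb Q[t_j^e]$ is the algebra $\mathcal E$ of all endomorphisms of $\mathfrak g$ that are scalar on each weight space.
- By Lagrange interpolation, $t_1^e=P_e(t_2^e)$ for a polynomial $P_e\in\mathbb Q[z]$ independent of $T$.

*Step 1: the $i_p$ are bounded.* Take $e=\lceil1/B\rceil!$. Exclude $\ell_1$, the primes dividing the discriminant of the minimal polynomial of $t_1^e$, and the primes at which $K_p$ is not the stabiliser of $\Lambda_p$. This finite set $\Omega$ does not depend on $T$.

Suppose $p\notin\Omega$ and $i_p\le1/B$. Then $t_1^e\in K_p$, so the ring $\mathbb Z_p[t_1^e]$ preserves $\Lambda_p$. This ring has unit discriminant, so it is the maximal order of $\mathcal E\otimes\mathbb Q_p$. It therefore contains the compact group $U_p$, and $i_p=1$.

So in the product $\prod_{i_p>1}Bi_p$, the factors outside $\Omega$ are at least $1$, and those in $\Omega$ are at least $B$. Hence $i_p\le MB^{-|\Omega|-1}$ whenever $i_p>1$.

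*Step 2: bounded denominators.* By Step 1 we can fix a new $e$, independent of $T$, that is divisible by every $i_p$. Then $t_1^e$ preserves $\Lambda_p$ for all $p\ne\ell_1$. At $\ell_1$ the element $t_2^e$ is integral, so $t_1^e=P_e(t_2^e)$ has bounded denominator there. Thus $t_1^e$ lies in a fixed lattice $k^{-1}\mathrm{End}(\Lambda)$.

A maximal torus of $G'_{\mathbb C}$ contains only finitely many elements with given eigenvalues on $\mathfrak g$. So the semisimple elements $t_1^e$ lie in finitely many $G'(\mathbb C)$-conjugacy classes. These classes are closed in $G'(\mathbb C)$, hence in $\mathrm{End}(\mathfrak g_{\mathbb C})$.

By (F4), the elements $t_1^e$ lie in finitely many $(\Gamma\cap G')$-conjugacy classes. The same holds for the tori, because $T$ is the Zariski closure of $\langle t_1^e\rangle$. ∎

## 6. Proof of Theorem 3

The first assertion of the next lemma, and the idea of its proof, are from [UY].

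**Lemma 7.** *If $y\in\mathrm{Sh}_H$ is Hodge generic, then $f^{-1}(f(y))=\{y\}$. If $Y\subset\mathrm{Sh}_H$ is an irreducible Hodge generic $\overline{\mathbb Q}$-subvariety and $F\supset E(H,X_H)$, then $f$ maps $\mathrm{Gal}_FY$ birationally onto its image, and*
$$\deg(\mathrm{Gal}_FY)\le\deg f(\mathrm{Gal}_FY).$$

*Proof.* Let $y=[x,h]$ and $y'=[x',h']$ have the same image. Write $x'=qx$ and $h'=qhk$ with $q\in G(\mathbb Q)$ and $k\in K$. Then $qHq^{-1}=\mathrm{MT}(x')\subset H$. So $q$ normalises $H$, and hence so does $k$.

Since $N_G(H)^0=H\cdot Z_G(H)^0$, the group $N_G(H)/H$ has compact real points. In this quotient the image of $q$ equals that of $k^{-1}$. It is a rational point of a compact adelic subgroup, so it has finite order. It is also neat, so it is trivial. Thus $q\in H(\mathbb Q)$, $k\in K_H$ and $y=y'$.

The condition $f^{-1}(f(y))=\{y\}$ is constructible and Galois stable. It therefore holds on a dense open subset of $\mathrm{Gal}_FY$, which gives birationality.

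By (F2) it remains to show that $\omega_H\le\omega_G|_{X_H}$. A tangent vector to $X_H$ is an element $v\in\mathfrak h_{\mathbb R}$ negated by the Cartan involution. The operator $\mathrm{ad}\,v$ on $\mathfrak g_{\mathbb R}$ has real eigenvalues and preserves $\mathfrak h_{\mathbb R}$. Hence $\mathrm{tr}_{\mathfrak h}(\mathrm{ad}\,v)^2\le\mathrm{tr}_{\mathfrak g}(\mathrm{ad}\,v)^2$. ∎

Now let $Z=\pi(X_H^+)$ satisfy $\deg(\mathrm{Gal}_EZ)\le M$. Write $Z=f(V)$, where $V$ is the corresponding component of $\mathrm{Sh}_H$.

*The derived group.* This step is a case of Urbanik's theorem [Ur]. We prove it directly.

By the theory of Chow varieties, the irreducible subvarieties of $S$ of degree at most $M$ lie in finitely many algebraic families. Their smooth loci are thus among the fibres of one semialgebraic family of subsets of $S$. By Hardt's theorem [Ha], the base of such a family has a finite partition into path-connected pieces over which the family is topologically trivial. Over one piece, the inclusions of the fibres in $S$ are homotopic. So the images of $\pi_1(Z^{\rm sm})\to\Gamma$ fall into finitely many conjugacy classes.

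Since $V\to Z$ is birational, this image is that of $\pi_1(V)$. By (F3), the identity component of its Zariski closure is $H^{\rm der}$. So, after conjugating by $\Gamma$, we may fix $H^{\rm der}$.

*The centre.* Suppose $T\ne1$. Apply Theorem 1 to $V$ with $F=E\cdot E(H,X_H)$. By Lemma 7, it bounds both $D$ and $\prod\max(1,Bi_p)$. Theorem 2, with $G'=Z_G(H^{\rm der})^0$, then leaves finitely many $T$ up to conjugation by $\Gamma\cap G'$. Such conjugation does not move $H^{\rm der}$. So we may fix $H=T\cdot H^{\rm der}$.

*The domain.* A point of $X_H^+$ is a homomorphism from the circle $\mathbb C^\times/\mathbb R^\times$ to $H(\mathbb R)^+$. It is $H(\mathbb R)^+$-conjugate into a fixed maximal compact torus. Only finitely many homomorphisms into that torus have weights in $\{-1,0,1\}$ on $\mathfrak g$. So there are finitely many $X_H^+$, and finitely many $Z$. ∎

## 7. Proof of Theorem 4

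Embed $X^+$ in its compact dual $X^\vee$. Let $Z\subset S$ be an irreducible $\overline{\mathbb Q}$-subvariety. Call a point $\pi(x)\in Z$ *ruled* if, for some nilpotent $\xi\in\mathfrak g_{\mathbb C}$, the curve $z\mapsto\exp(z\xi)x$ is nonconstant and lies in $\pi^{-1}(Z)$ for small $z\in\mathbb C$.

We show that almost all special points of $Z$ are ruled, and that a dense set of ruled points forces $Z$ to be a product.

### 7.1. Degree bounds symmetry

**Lemma 8.** *Let $Y$, $\tilde Y$ and $\Gamma_Y$ be as in (F3), and suppose that $Y$ contains a special point. Suppose that no noncompact simple factor of $H^{\rm ad}(\mathbb R)^+$ preserves $\tilde Y$. Then the stabiliser $\Delta$ of $\tilde Y$ in $H^{\rm ad}(\mathbb Q)^+$ satisfies $[\Delta:\Gamma_Y]\le\kappa\deg Y$.*

Here $\Gamma_Y$ embeds in $H^{\rm ad}(\mathbb Q)$ because it acts freely on $X_H^+$.

*Proof.* Consider the stabiliser of $\tilde Y$ in $H^{\rm ad}(\mathbb R)^+$. Its Lie algebra is normalised by $\Gamma_Y$, so by (F3) it is an ideal. By hypothesis this ideal is a sum of compact factors. So the stabiliser has discrete image in the product of the noncompact factors.

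The group $\Delta$ injects into that product, because no $\mathbb Q$-simple factor of $H^{\rm ad}$ is compact. Hence $\Delta$ acts properly discontinuously on $\tilde Y$, preserving volume.

Take a nonempty relatively compact open set in $\tilde Y$. Its translates by representatives of $\Gamma_Y\backslash\Delta$ map to $\Gamma_Y\backslash\tilde Y$ with bounded total multiplicity. This quotient has finite volume $\deg Y$. So $[\Delta:\Gamma_Y]$ is finite.

Therefore $\Delta$ preserves a lattice in $\mathrm{Lie}\,H^{\rm ad}$. Let $J\subset H^{\rm ad}(\mathbb A_f)$ be the level $3$ subgroup for this lattice. Then $\Delta'=\Delta\cap J$ has index at most $\kappa$ in $\Delta$.

The image $Y'$ of $\tilde Y$ in the Shimura variety of $H^{\rm ad}$ at level $J$ is algebraic, being related to $Y$ by a finite correspondence. Its degree is the volume of $\Delta'\backslash\tilde Y$. Both $\Delta'$ and $\Gamma_Y$ act freely, so
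$$1\le\deg Y'=\frac{[\Delta:\Delta']}{[\Delta:\Gamma_Y]}\,\deg Y.\qquad∎$$

### 7.2. Special points are ruled

The method of intersecting with Hecke translates is due to Edixhoven; see [EY].

**Proposition 9.** *Assume (P). All but finitely many special points of $Z$ are ruled.*

*Proof.* Let $s=\pi(x)\in Z$ be special and not ruled. Use the notation of §3 for the subdatum $(T,\{x\})$ with $T=\mathrm{MT}(x)$, so that $\nu=\mu_x^m$.

Write $W^\natural=\mathrm{Gal}_LW$, and put $\mathcal N=|s^\natural|$. Call a quantity *small* if it is at most $(2+\log\mathcal N)^{O(1)}$, with constants independent of $s$. By Theorem 1 and Lemma 7, $\log D$ is small, and so is the number of primes with $i_p>2/B$.

Call a split prime $p$ *good* if $K_p$ is the stabiliser of $\Lambda_p$ and $p^ma_p^{\pm1}\Lambda_p\subset\Lambda_p$.

Suppose $p$ is odd and split, with $i_p\le2/B$. Put $e=\lceil2/B\rceil!$. Then $\nu(2)^e\in T(\mathbb Q_p)$ lies in $K_p$. Its eigenvalues are among the numbers $2^{ej}$ with $|j|\le m$, and these are distinct modulo $p$ once $p$ exceeds a constant. In that case $\Lambda_p$ is the direct sum of its weight spaces for $\nu$, and $p$ is good. So the number of split primes that are not good is small.

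**Claim.** Let $W\subset Z$ be an irreducible $\overline{\mathbb Q}$-subvariety through $s$, with $\dim W>0$ and with $d=\deg W^\natural$ small. Then there is an irreducible $\overline{\mathbb Q}$-subvariety $W'\subsetneq W$ through $s$ with $\deg W'^\natural$ small.

*The Hecke translates.* Let $\tilde Y$ be an irreducible analytic component of $\pi^{-1}(W)$ through $x$. It is Hodge generic in some $X_H^+$. We have $T\subset H$, so $E(H,X_H)\subset L$.

Let $Y\subset\mathrm{Sh}_H$ be the image of $\tilde Y\times\{1\}$. It is a component of $f^{-1}(W)$, and $\deg Y^\natural\le d$ by Lemma 7.

No noncompact simple factor of $H^{\rm ad}(\mathbb R)^+$ preserves $\tilde Y$. Otherwise a nonzero $\xi$ of Hodge type $(-1,1)$ in its complexified Lie algebra would show that $s$ is ruled. So Lemma 8 applies.

Let $\mathcal Y\subset X_H\times H(\mathbb A_f)$ be the preimage of $Y^\natural$. For split $p$, let $Y_p\subset\mathrm{Sh}_H$ be the image of $\mathcal Ya_p^{-1}$. This Hecke translate is defined over $L$. It contains $[x,1]$, because $[x,a_p]$ is a $\mathrm{Gal}_L$-conjugate of $[x,1]$.

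If $p$ is good, then $a_p^{-1}K_Ha_p$ contains all elements of $K_H$ that are trivial on $\Lambda/p^{2m}\Lambda$. So the correspondence has degree at most $p^{2mn^2}$. By (F2) and Lemma 7,
$$\deg f(Y_p)\le p^{2mn^2}d.\tag{3}$$

*At most $\kappa d^2$ split primes have $Y\subset Y_p$.* There are at most $d$ components of $Y^\natural$. Write them as the images of $\tilde Y^{(j)}\times\{h_j\}$, with $\tilde Y^{(j)}\subset X_H$ irreducible analytic. Then $\mathcal Y$ is the union of the countably many $H(\mathbb Q)$-translates of the sets $\tilde Y^{(j)}\times h_jK_H$.

If $Y\subset Y_p$, Baire's theorem and equality of dimensions give an index $j$ and an element $g_p\in H(\mathbb Q)$ with
$$g_p\tilde Y=\tilde Y^{(j)},\qquad g_p\in h_jK_Ha_p^{-1}K_H.$$

Suppose $p\ne q$ have the same $j$. Then $g_q^{-1}g_p$ defines an element of $\Delta$, and its $p$-component lies in $K_{H,p}a_p^{-1}K_{H,p}$. If this element of $\Delta$ were in $\Gamma_Y$, the image of $a_p=\nu(p)$ would lie in a compact subgroup of $H^{\rm ad}(\mathbb Q_p)$. This is impossible, since $\dim X_H>0$ makes $\nu$ noncentral in $H$. So each $j$ serves at most $[\Delta:\Gamma_Y]\le\kappa d$ primes.

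*Cutting down.* By (P), there is now a small good prime $p$ with $Y\not\subset Y_p$. Lemma 7, applied to a Hodge generic point of $Y\setminus Y_p$, shows that $W\not\subset f(Y_p)$.

Let $W'$ be a component of $W\cap f(Y_p)$ through $s$. For $\sigma\in\mathrm{Gal}_L$, the conjugate $\sigma W'$ is a component of $\sigma W\cap f(Y_p)$. Apply Bézout's inequality [Fu, Ex. 12.3.1] in a fixed Baily–Borel embedding of $\mathrm{Sh}_G$. With (3) it gives $\deg W'^\natural\ll p^{2mn^2}d^2$, which is small. This proves the claim.

Starting from $W=Z$, we reach $W=\{s\}$ in at most $\dim Z$ steps. Thus $\mathcal N\le(2+\log\mathcal N)^{O(1)}$, so $\mathcal N$ is bounded. Since $[L:\mathbb Q]\le n!$, Theorem 3 leaves only finitely many $s$. ∎

### 7.3. Dense ruled points force a product

The next statement is a form of Ullmo's theorem [Ul]. Its proof here adapts the differential argument of Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN].

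We need one more standard fact [Mi, III.3]. The principal bundle $P=\Gamma\backslash(X^+\times G(\mathbb C))$ over $S$ is algebraic. So are the map $\beta:P\to X^\vee$ given by $(x,g)\mapsto g^{-1}x$, and the connection form $\theta=g^{-1}dg$.

**Proposition 10.** *If $Z$ is Hodge generic in $S$ and its ruled points are Zariski dense, then $\pi^{-1}(Z)$ is stable under $G_1(\mathbb R)^+$ for some $\mathbb Q$-simple factor $G_1$ of $G$.*

*Proof.* *Step 1: the ruled points form a constructible set.* The differential of $\beta$ is an isomorphism on $\ker\theta$. Lifting the infinitesimal action of $\mathfrak g_{\mathbb C}$ on $X^\vee$ gives an algebraic vector field on $P\times\mathfrak g_{\mathbb C}$. Its integral curves are
$$z\mapsto\big(g\exp(z\eta)g^{-1}x,\ g,\ \eta\big).$$

The points whose local integral curve stays over $Z$ form a Zariski closed set. It is cut out by the equations of $Z$ and their iterated derivatives along the field. Impose that $\eta$ is nilpotent, remove the zeros of the field, and project to $Z$. The result is the set of ruled points. It is constructible, so it contains a dense Zariski open subset of $Z$.

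*Step 2: if $\pi(x)$ is ruled and Hodge generic, then $G_i(\mathbb R)^+x\subset\pi^{-1}(Z)$ for some $\mathbb Q$-simple factor $G_i$.* Let $\mathcal C\subset\pi^{-1}(Z)$ be a small disc $\{\exp(z\xi)x\}$. Since $\xi$ is nilpotent, it lies in an algebraic curve $\bar{\mathcal C}\subset X^\vee$.

The Zariski closure $Y\subset Z$ of $\pi(\mathcal C)$ is irreducible, Hodge generic and of positive dimension. By (F3), its connected monodromy group $N$ is nontrivial, and $G=N\times N'$ over $\mathbb Q$.

Let $Q\subset P$ be the Zariski closure of the image of $\mathcal C\times\{1\}$. It is irreducible, it dominates $Y$, and $\beta(Q)\subset\bar{\mathcal C}$. Choose a smooth dense open $Q^\circ\subset Q$ on which $\theta$ has constant rank and which maps into the smooth loci of $Y$ and $\bar{\mathcal C}$.

By the constant rank theorem, the coordinate $g$ locally maps $Q^\circ$ onto a submanifold $\mathcal M\subset G(\mathbb C)$. The subspace $\theta(T_vQ)=g^{-1}T_g\mathcal M$ then depends locally only on $g$. So it is locally constant along $\mathcal C\times\{1\}$.

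This subspace varies algebraically with $v$, and every open piece of $\mathcal C\times\{1\}$ is Zariski dense in $Q$. Hence it is a constant subspace $\mathfrak q\subset\mathfrak g_{\mathbb C}$. Since $\mathcal M$ is an integral manifold of the left-invariant distribution $\mathfrak q$, the subspace $\mathfrak q$ is the Lie algebra of a connected Lie subgroup $\mathcal Q$.

Pick $c\in\mathcal C$ with $(c,1)$ over $Q^\circ$. Let $\tilde Q$ be the connected component through $(c,1)$ of the preimage of $Q^\circ$. The coordinate $g$ maps $\tilde Q$ into $\mathcal Q$. Since $\gamma(c,1)=(\gamma c,\gamma)$, the stabiliser of $\tilde Q$ in $\Gamma$ lies in $\mathcal Q$. This stabiliser is the image of $\pi_1(Q^\circ)$. It has finite index in $\Gamma_Y$, because $Q^\circ\to Y^{\rm sm}$ is a dominant morphism of smooth varieties. So the Zariski closure of $\mathcal Q$ contains $N$.

In particular $N$ normalises $\mathfrak q$. Thus $\mathfrak q=\mathrm{Lie}\,N_1\oplus\mathfrak q'$, where $N_1$ is a product of simple factors of $N_{\mathbb C}$ and $\mathfrak q'\subset\mathrm{Lie}\,N'_{\mathbb C}$. The algebraic group $N_1\times N'_{\mathbb C}$ contains $\mathcal Q$, hence $N$. So $N_1=N_{\mathbb C}$ and $N(\mathbb C)\subset\mathcal Q$.

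The map $\tilde Q\to\mathcal Q\times\bar{\mathcal C}^{\rm sm}$ given by $(y,g)\mapsto(g,g^{-1}y)$ is an immersion. Since $\theta$ vanishes along $\mathcal C\times\{1\}$, we have $\dim\tilde Q\ge\dim\mathcal Q+1$. So the map is open.

Hence $gc\in\pi^{-1}(Z)$ for all $g\in N(\mathbb R)$ near $1$. By analytic continuation this holds for all $g\in N(\mathbb R)^+$. Letting $c$ tend to $x$ completes Step 2.

*Step 3.* For each $i$, the set $\{x:G_i(\mathbb R)^+x\subset\pi^{-1}(Z)\}$ is closed, analytic and $\Gamma$-stable. By Steps 1 and 2, the images of these finitely many sets cover an analytically dense subset of $Z$. Since $Z$ is irreducible, one of the images is all of $Z$. ∎

### 7.4. Conclusion

Let $Z$ be a component of the Zariski closure of $\Sigma$. It is defined over $\overline{\mathbb Q}$, and $\Sigma\cap Z$ is dense in it. We use induction on $\dim Z$. The case of a point is trivial.

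Being special is unaffected by change of level, by Hecke translation, and by passing to a subdatum or to the adjoint datum [EY, §2]. These operations replace Mumford–Tate tori by quotients, so they preserve the hypothesis on splitting fields. We may thus assume that $G$ is adjoint and that $Z\subset S$ is Hodge generic. We may also assume that $K$ is neat and is a product over both the primes and the $\mathbb Q$-simple factors.

By Proposition 9, the ruled points are dense in $Z$. Under the second hypothesis of Theorem 4, apply its proof only to the points of $\Sigma$. Only finitely many fields $L$ then occur, so (P) is available for them.

Proposition 10 now gives $S=S_1\times S'$ and $Z=S_1\times Z'$ with $\dim S_1>0$. The projection of $\Sigma\cap Z$ is dense in $Z'$. By induction $Z'$ is special, and hence so is $Z$. ∎

**Remark.** By the explicit formula, (P) already follows if the zeta functions of CM fields have a common zero-free half-plane $\mathrm{Re}\,s>\vartheta$ with $\vartheta<1$. The preprint [Li], following work of Cureton and Thorner, asserts such a half-plane for all number fields. Granting it, Theorems 1, 3 and 4 become unconditional with the proofs above. We have not checked that preprint and do not rely on it.
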